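\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\CM}{\lambda_{\rm CM}}
\newcommand{\CW}{\lambda_{\rm CW}}

\title{The CM--line of a blow--up by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short proof is given of Della Vedova's asymptotic formula for the CM--line of a polarized family blown up along a closed subscheme. The two--variable polynomiality theorems behind the original argument are replaced by one finite difference in the parameter of the polarization. The same step shows that the CW--line of the center is well defined. The base, the fibers and the center may be arbitrarily singular, and the formula holds for linearized bundles.
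\end{abstract}

\section{Introduction and statement of results}

The search for K\"ahler metrics of constant scalar curvature is tied to algebraic geometry by the notion of K--stability, due to Tian \cite{Tia97} and Donaldson \cite{Don02}. Paul and Tian \cite{PauTia06} realized the numerical invariant of this theory, the generalized Futaki invariant, as the weight of a line bundle on the base of a family, the CM--line. Stoppa \cite{Sto10} found that when points are blown up, the first correction to the Futaki invariant is their Chow weight. Della Vedova \cite{DV08} extended this to centers of higher dimension and lifted it to an identity of line bundles, from which he obtained K\"ahler classes without extremal metrics. Our purpose is to give a simpler proof of that identity.

We work with schemes of finite type over $\mathbb C$. Let $B$ be an irreducible variety, not necessarily complete. Let $\pi:X\to B$ be a flat projective morphism with fibers of dimension $n$, and let $L$ be a relatively ample line bundle. Let $Y\subset X$ be a closed subscheme, flat over $B$, with fibers of dimension $d<n$. Denote by $\beta:\tilde X\to X$ the blow--up of its ideal sheaf $\mathcal I$, and put
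$$\tilde\pi=\pi\circ\beta,\qquad \mathcal O_{\tilde X}(1)=\mathcal I\cdot\mathcal O_{\tilde X},\qquad L_r=\beta^*L^r\otimes\mathcal O_{\tilde X}(1).$$
As in \cite{DV08}, we take $\tilde\pi$ to be flat, so that its CM--line is defined. The $\mathbb Q$--line bundles $\CM$ and $\CW$ on $B$ are recalled in section \ref{sec:lines}.

\begin{thm}[Della Vedova {\cite[Theorem 1.1]{DV08}}]\label{thm:main}
There are $\mathbb Q$--line bundles $\epsilon_i$ on $B$, independent of $r$, such that for all large $r$
\begin{equation}\label{eq:main}
\CM(\tilde X/B,L_r)=\CM(X/B,L)\otimes\CW(Y,X/B,L)^{\frac1{r^{n-d-1}}}\otimes\bigotimes_{i\ge n-d}\epsilon_i^{\frac1{r^i}}.
\end{equation}
If an algebraic group acts on $(X/B,L)$ and preserves $Y$, this is an identity of linearized bundles.
\end{thm}

The infinite product has the following meaning. The left hand side is a rational function of $r$ with values in a finite dimensional subspace of $\Pic_{\mathbb Q}(B)=\Pic(B)\otimes\mathbb Q$, and the right hand side is its convergent expansion at $r=\infty$.

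In \cite{DV08} the flatness of $\tilde\pi$ is presented as a consequence of the other assumptions. This is correct over a smooth curve, but not over every base (example \ref{ex:nonflat}). When $B$ is smooth, the definition of the CM--line extends to a non--flat $\tilde\pi$, and we prove \eqref{eq:main} in that case too (remark \ref{rem:nonflat}).

The applications to canonical metrics go through the following case. Let $B=\mathbb C$, let $(X,L)$ be a test configuration, and let $Y$ be $\mathbb C^\times$--invariant. Write $F$ for the Futaki invariant, and $w_{\rm CW}$ for the weight of the CW--line at the origin.

\begin{cor}[{\cite[Corollary 1.2]{DV08}}]\label{cor:futaki}
As $r\to\infty$,
$$F(\tilde X,L_r)=F(X,L)+\frac{w_{\rm CW}(Y,X,L)}{r^{n-d-1}}+O\left(\frac1{r^{n-d}}\right).$$
\end{cor}

Stoppa's proof for points rests on a study of the central fiber of $\tilde X$. More precise formulas for points were later found by Sz\'ekelyhidi \cite{Sze12} and Della Vedova--Zuddas \cite{DVZ12}. Dervan and Ross \cite{DerRos17} compute the expansion by intersection theory on the total space of a test configuration, and also discuss centers of positive dimension. These blow--up formulas concern weights, and do not give an identity in the Picard group of a general base.

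The closest argument to ours is therefore that of \cite{DV08}. Its main input is that the rank and the determinant of $\pi_!(L^h/\mathcal I^kL^h)$ are polynomials in the two variables $(h,k)$, with bounds on the degrees. For the rank it appeals to a result of Mumford \cite[Proposition 2.1]{Mum77}, based on Snapper's theorem. For the determinant it indicates that Mumford's proof is to be repeated with a theorem of Cartier \cite{Car60}.

We start, as \cite{DV08} does, from the inclusion $\mathcal I^kL^{rk}\subset L^{rk}$, but we need none of these results. We use only the one--variable expansion of Knudsen and Mumford \cite{KnuMum76}, which is already required to define the CM--line. The observation is that $\det\pi_!(L^{rk}/\mathcal I^kL^{rk})$ is a polynomial in $k$ for fixed $r$, by the expansions for $X$ and $\tilde X$, and a polynomial of degree at most $d+1$ in $r$ for fixed $k$, by the expansion for $\mathcal O_X/\mathcal I^k$. Its $(d+1)$--st difference in $r$ then produces both the CW--line and the error estimate. This is an instance of the classical interpolation principle for separately polynomial functions. Finite differences of line bundles are used in \cite{KnuMum76,PauTia06}.

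The proof of theorem \ref{thm:main} is in section \ref{sec:blowup}. So that no step is left to a citation, section \ref{sec:proofs} includes a proof of the Knudsen--Mumford expansion in the form we use.

\section{The CM and CW--lines}\label{sec:lines}

From now on we write the $\mathbb Q$--vector space $\Pic_{\mathbb Q}(B)$ additively. In the presence of a group action, all sheaves are linearized and $\Pic(B)$ denotes the group of linearized line bundles; the arguments are unchanged. We set $\Delta f(r)=f(r+1)-f(r)$. Recall that a function $f$ on the integers $r\ge r_0$, with values in a $\mathbb Q$--vector space, has constant difference $\Delta^mf=m!\,v$ if and only if $f(r)-vr^m$ is a polynomial of degree less than $m$.

Let $\mathcal F$ be a coherent sheaf on $X$ of finite Tor--dimension over $B$, for instance the quotient of a $B$--flat sheaf by a $B$--flat subsheaf. Then $\pi_!\mathcal F=R\pi_*\mathcal F$ is a perfect complex \cite[Expos\'e III]{SGA6}, so it has a rank and a determinant. These are additive in exact sequences and commute with flat base change, and the determinant of an acyclic perfect complex is canonically trivial \cite[Chapter I]{KnuMum76}.

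\begin{thm}[Knudsen--Mumford {\cite[Theorem 4]{KnuMum76}}]\label{thm:KM}
Let $\mathcal F$ be as above, and suppose that its support meets each fiber in dimension at most $m$. Then $\rank\pi_!(\mathcal F\otimes L^h)$ and $\det\pi_!(\mathcal F\otimes L^h)$ are polynomials in $h\in\mathbb Z$, of degree at most $m$ and $m+1$ respectively.
\end{thm}

For $\mathcal F=\mathcal O_X$ we write
\begin{equation}\label{eq:X}
\rank\pi_!(L^h)=\sum_{j=0}^na_jh^{n-j},\qquad \det\pi_!(L^h)=\sum_{j=0}^{n+1}\nu_jh^{n+1-j},
\end{equation}
where $a_0>0$.

\begin{defn}[\cite{PauTia06}, normalized as in \cite{DV08}]
The CM--line is
$$\CM(X/B,L)=\frac{a_0\nu_1-a_1\nu_0}{a_0^2}.$$
\end{defn}

We turn to the center. By Serre's theorems for the Rees algebra $\bigoplus\mathcal I^k$ \cite[III, 2.2.1 and 2.3.1]{EGA}, there is $k_0\ge1$ such that
\begin{equation}\label{eq:serre}
\beta_*\mathcal O_{\tilde X}(k)=\mathcal I^k,\qquad R^i\beta_*\mathcal O_{\tilde X}(k)=0\qquad(i>0,\ k\ge k_0).
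\end{equation}
For these $k$, locally on $X$, a \v Cech complex of $\mathcal O_{\tilde X}(k)$ is a finite right resolution of $\mathcal I^k$ by $B$--flat modules. Hence $\mathcal I^k$ is $B$--flat, and theorem \ref{thm:KM} applies to $\mathcal O_X/\mathcal I^k$ with $m=d$. For each fixed $k\ge k_0$ it gives polynomials in $h$
\begin{equation}\label{eq:Y}
\begin{aligned}
\rank\pi_!(L^h/\mathcal I^kL^h)&=b(k)\,h^d+\text{lower powers of }h,\\
\det\pi_!(L^h/\mathcal I^kL^h)&=\rho(k)\,h^{d+1}+\text{lower powers of }h.
\end{aligned}
\end{equation}
We assume nothing about the dependence on $k$. The proof in the next section will show that the leading coefficients are finite sums of decreasing integer powers of $k$, of the form
\begin{equation}\label{eq:lead}
\begin{aligned}
b(k)&=b_0k^{n-d}+b_1k^{n-d-1}+\cdots,\\
\rho(k)&=\rho_0k^{n-d}+\rho_1k^{n-d-1}+\cdots.
\end{aligned}
\end{equation}
Thus $b_1$ and $\rho_1$ are the coefficients of $h^dk^{n-d-1}$ and $h^{d+1}k^{n-d-1}$ in \eqref{eq:Y}. In \cite{DV08} they are called $b_{0,1}$ and $\rho_{0,1}$.

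\begin{defn}[\cite{DV08}]
The CW--line is
$$\CW(Y,X/B,L)=\frac{b_1\nu_0-a_0\rho_1}{a_0^2}.$$
\end{defn}

\section{The CM--line of a blow--up}\label{sec:blowup}

Choose $r_0$ such that $L_r$ is relatively ample for $r\ge r_0$. The generic fiber of $\tilde\pi$ is the blow--up of an $n$--dimensional scheme along a subscheme of smaller dimension, so the flat family $\tilde X/B$ has relative dimension $n$. Let $\tilde a_j(r)$ and $\tilde\nu_j(r)$ be the coefficients in \eqref{eq:X} for $(\tilde X/B,L_r)$.

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $r\ge r_0$ and $k\ge k_0$. By \eqref{eq:serre} and the projection formula, $\tilde\pi_!(L_r^k)=\pi_!(\mathcal I^kL^{rk})$. Put $D_j(r)=\nu_jr^{n+1-j}-\tilde\nu_j(r)$. Additivity of the determinant gives
$$\sum_{j=0}^{n+1}D_j(r)\,k^{n+1-j}=\det\pi_!(L^{rk}/\mathcal I^kL^{rk}).$$
For fixed $k$, by \eqref{eq:Y}, the right hand side is $\rho(k)k^{d+1}r^{d+1}$ plus a polynomial in $r$ of lower degree. Apply $\Delta^{d+1}$ in the variable $r$ and divide by $(d+1)!\,k^{d+1}$:
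\begin{equation}\label{eq:key}
\sum_{j=0}^{n+1}\frac{\Delta^{d+1}D_j(r)}{(d+1)!}\,k^{n-d-j}=\rho(k).
\end{equation}
This is the expansion of $\rho(k)$ announced in \eqref{eq:lead}. The right hand side does not depend on $r$, and distinct powers of $k$ are linearly independent as functions of $k\ge k_0$. Therefore $\Delta^{d+1}D_j$ is the constant $(d+1)!\,\rho_j$, that is,
$$\tilde\nu_j(r)=\nu_jr^{n+1-j}-\rho_jr^{d+1}+(\text{a polynomial in $r$ of degree}<d+1).$$
The same argument for ranks, with $(n,d)$ in place of $(n+1,d+1)$, gives the expansion of $b(k)$ and
$$\tilde a_j(r)=a_jr^{n-j}-b_jr^d+(\text{a polynomial in $r$ of degree}<d).$$
In particular $\CM(\tilde X/B,L_r)=(\tilde a_0\tilde\nu_1-\tilde a_1\tilde\nu_0)/\tilde a_0^2$ is a rational function of $r$, with values in the span of the finitely many coefficients of $\tilde\nu_0$ and $\tilde\nu_1$. With $c=n-d$, the cases $j=0,1$ read
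\begin{align*}
r^{-n}\tilde a_0&=a_0+O(r^{-c}),& r^{1-n}\tilde a_1&=a_1-b_1r^{1-c}+O(r^{-c}),\\
r^{-n-1}\tilde\nu_0&=\nu_0+O(r^{-c}),& r^{-n}\tilde\nu_1&=\nu_1-\rho_1r^{1-c}+O(r^{-c}).
\end{align*}
Dividing numerator and denominator by $r^{2n}$, we obtain
$$\CM(\tilde X/B,L_r)=\frac{a_0\nu_1-a_1\nu_0}{a_0^2}+\frac{b_1\nu_0-a_0\rho_1}{a_0^2}\,r^{1-c}+O(r^{-c}).$$
This is \eqref{eq:main}, where the $\epsilon_i$ are the remaining coefficients of the expansion of this rational function at infinity.
\end{proof}

We end the section by examining the flatness of $\tilde\pi$.

\begin{rem}\label{rem:nonflat}
Suppose that $B$ is smooth, and do not assume that $\tilde\pi$ is flat. The Rees algebra $\bigoplus\mathcal I^k\subset\mathcal O_X[t]$ has no $\mathcal O_B$--torsion, so $\tilde\pi$ is flat over every point of codimension at most one. In particular it is flat if $B$ is a curve. In general, since $\tilde\pi$ is proper, it is flat over an open set $B^\circ$ whose complement has codimension at least two. All the determinants above exist on the smooth variety $B$, and restriction identifies $\Pic(B)$ with $\Pic(B^\circ)$. Hence the expansions defining both sides of \eqref{eq:main}, and the formula itself, pass from $B^\circ$ to $B$. If $B$ is only normal, restricting first to its smooth locus gives \eqref{eq:main} as an identity of rational Weil divisor classes.
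\end{rem}

\begin{ex}[A flat center with a non--flat blow--up]\label{ex:nonflat}
Let $B\subset\mathbb P^4$ be the cone over a twisted cubic $C\subset\mathbb P^3$. Let $X=B\times B$, with $\pi$ a projection, and let $Y$ be the diagonal. Both are flat over $B$, with $n=2$ and $d=0$. In affine coordinates centered at the vertex $o$, the blow--up is the closure of the graph of $(x,y)\mapsto[x-y]\in\mathbb P^3$. Letting $t\to0$ in $(tx,ty)$ shows that $\beta^{-1}(o,o)$ contains every secant line of $C$, and so equals $\mathbb P^3$. Thus $\tilde\pi$ has a fiber of dimension three and is not flat.
\end{ex}

\section{Proofs of corollary \ref{cor:futaki} and theorem \ref{thm:KM}}\label{sec:proofs}

\begin{proof}[Proof of corollary \ref{cor:futaki}]
The family $\tilde X/\mathbb C$ is flat by remark \ref{rem:nonflat}. The weight at the origin is a linear form $w$ on linearized $\mathbb Q$--line bundles. For large $h$ the fiber of $\det\pi_!(L^h)$ at the origin is $\det H^0(X_0,L^h|_{X_0})$, which therefore has weight $\sum w(\nu_j)h^{n+1-j}$. By definition \cite{Don02}, $F(X,L)$ is the coefficient of $h^{-1}$ in the quotient of this weight by $h\sum a_jh^{n-j}$. Hence $F(X,L)=w(\CM(X/B,L))$, as observed in \cite{PauTia06}, and likewise for $(\tilde X,L_r)$. Now apply $w$ to \eqref{eq:main}.
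\end{proof}

The last proof is independent of the preceding sections. It is a form of the classical Koszul complex argument of Cayley and Knudsen--Mumford, and we claim no novelty for it.

\begin{proof}[Proof of theorem \ref{thm:KM}]
The rank is the Hilbert polynomial of $\mathcal F$ on the generic fiber, so only $f(h)=\det\pi_!(\mathcal F\otimes L^h)$ needs an argument.

Suppose first that $V=\pi_*L$ is locally free and generates $L$. Let $S\to B$ be the vector bundle $V^{\oplus(m+2)}$, and let $N$ be its rank. On $X\times_BS$ there is a tautological section of $L^{\oplus(m+2)}$; let $K^\bullet$ be its Koszul complex. The derived direct image on $S$ of $K^\bullet\otimes\mathcal F\otimes L^h$ is perfect, and its determinant is the pull--back of
$$\delta=\sum_{i=0}^{m+2}(-1)^i\binom{m+2}{i}f(h-i).$$
This direct image is acyclic outside the closed set $Z\subset S$ of tuples of sections having a common zero on the support of $\mathcal F$. So the pull--back of $\delta$ is canonically trivial on $S\setminus Z$.

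Vanishing at a given point imposes $m+2$ independent linear conditions on a tuple. Hence the fibers of $Z\to B$ have dimension at most $m+N-(m+2)=N-2$. Since $S\to B$ is smooth, $\mathcal O_S$ has depth at least two along $Z$, and sections of line bundles extend uniquely across $Z$ \cite[IV, 6.3.1 and 5.10.5]{EGA}. Thus the trivialization and its inverse extend to $S$. Being canonical, they respect linearizations. Restricting to the zero section gives $\delta=0$ for every $h$. So $\Delta^{m+2}f=0$, and $f$ is a polynomial of degree at most $m+1$.

In general, for large $p$ both $L^p$ and $L^{p+1}$ satisfy the assumption made above. Applying the first case to the sheaves $\mathcal F\otimes L^a$, we see that $f$ agrees with a polynomial of degree at most $m+1$ on each residue class modulo $p$, and on each residue class modulo $p+1$. Every class of the first kind meets every class of the second kind in an infinite set, so all these polynomials coincide.
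\end{proof}

\end{document}
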